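\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\D{{\mathbb D}}
\def\A{{\cal A}}
\def\B{{\cal B}}
\def\C{{\cal C}}
\def\tr{{\rm tr}\,}
\def\cx{\le_{\rm cx}}
\def\eps{\varepsilon}
\def\ba{\bar\alpha}
\def\ic{\mathbin{\Box}}
\def\one{{\bf 1}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Classification of the Markov processes that are convex in their starting position}
\author{Claude}
\date{Autonomous unpublished manuscript}
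\maketitle

\begin{abstract}
We determine all the stochastically continuous Markov semigroups on $\R^d$ with finite first moments for which the law of the path is convex, or coupling-convex, in the starting position. They correspond one-to-one to the L\'evy-type operators with affine drift whose diffusion matrix and jump kernel satisfy explicit convexity conditions and for which the martingale part of the process is a true martingale. This extends a theorem of Jourdain, who considered a driftless diffusion with a continuous diffusion matrix of quadratic growth and a well-posed martingale problem. We impose no growth condition, and the existence of a generator, the continuity of its coefficients and well-posedness are all conclusions.
\end{abstract}

Comparison of diffusions in the convex order starts with Hajek \cite{Hajek}. Its link with the convexity of $x\mapsto\E^x[\varphi(X_t)]$ for convex $\varphi$ was exploited by El Karoui, Jeanblanc and Shreve \cite{EKJS}. Lions and Musiela \cite{LM} characterized this one-time property for multidimensional diffusions with Lipschitz coefficients, and Backhoff, Ley and Unterberger \cite{BLU} recently gave quantitative versions on the line. Ekstr\"om and Tysk studied it for jump-diffusions \cite{ETjump} and showed that it can fail for strict local martingales \cite{ETbubble}. Bergenthum and R\"uschendorf \cite{BR} used it to compare semimartingales. For functionals of the whole path, Pag\`es \cite{Pages} obtained sufficient conditions through Euler schemes, and Jourdain and Pag\`es \cite{JP} showed that in dimension one the volatility has to be convex in absolute value.

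The path-dependent question in any dimension was answered by Jourdain \cite[Theorem 2.10]{J}, using a theorem of Gu\'eant \cite{G} on Gaussian mixtures. He considers the driftless martingale problem with diffusion matrix $a$ under two assumptions:
\begin{description}
\item[(A1)] $a$ is continuous and $|a(x)|\le C(1+|x|^2)$;
\item[(A2)] uniqueness holds from every starting position.
\end{description}
He proves that the law $P^x$ of the solution is convex in $x$ for the convex order if and only if $x\mapsto\sqrt{\zeta^*a(x)\zeta}$ is convex for each $\zeta\in\R^d$. He also shows that this is equivalent to the convexity of the law of $(X_0,X_t)$ for all $t$, and to a property that he calls coupling-convexity.

We remove (A1), (A2) and the assumption that the process is a diffusion. Theorem \ref{main} starts from an arbitrary stochastically continuous Markov semigroup with finite first moments, which are needed to define the convex order. It shows that convexity of the law of $(X_0,X_t)$ forces the process to solve the martingale problem of a L\'evy-type operator. The drift is affine, the diffusion matrix satisfies Jourdain's condition, the jump kernel satisfies an analogous condition, and the martingale part is a true martingale. Conversely, these properties imply well-posedness and coupling-convexity on the path space. The true martingale property is automatic when the local variance is $o(|x|^2\log|x|)$, and this rate is optimal for $d\ge2$ (Proposition \ref{growth}).

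The generator is obtained from the following observation. A convex function which is large at one point is large on a half-space, so difference quotients of the semigroup which blew up at one point would contradict the integrability of the process started nearby. For the converse we cannot pass to the limit in the Euler scheme, because without a growth condition this scheme need not be integrable. We use instead a backward scheme on convex functions, regularized in the manner of Lasry and Lions \cite{LL} and with truncated slopes. It is an approximate subsolution of the Kolmogorov equation, and an inf-convolution turns it into an approximate supersolution on any prescribed ball. This gives a comparison theorem for non-Markovian martingales (Theorem \ref{comp}), from which uniqueness and convexity follow together.

Section \ref{prel} introduces the convexity conditions and studies the L\'evy processes obtained by freezing the coefficients. The results are stated in Section \ref{results} and proved in Section \ref{proofs}.

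\medskip
\noindent{\sc Notation}
\begin{itemize}
\item ${\cal S}_+(d)$ is the set of symmetric positive semi-definite $d\times d$ matrices, a star denotes transposition, and matrices carry the operator norm. For $\alpha\in[0,1]$ we put $\ba=1-\alpha$.
\item $\jp{u}=\sqrt{1+|u|^2}$ and $\omega(u)=|u|\wedge|u|^2$, so that $\jp u-1\le\omega(u)\le3(\jp u-1)$.
\item $D_f(y,u)=f(y+u)-f(y)-\nabla f(y)\cdot u$ and $(f\ic g)(z)=\inf_x\{f(x)+g(z-x)\}$.
\item A function is called \emph{smooth} if it is $C^\infty$ and all its derivatives of order at least one are bounded. Mollification approximates any Lipschitz function uniformly by smooth ones.
\item $\C_K$ is the set of convex $C^1$ functions $f$ such that $f$ and $\nabla f$ are $K$-Lipschitz.
\item $\D$ is the Skorokhod space of c\`adl\`ag paths from $\R_+$ to $\R^d$. The \emph{exit time at level $R$} of a path $Y$ is $\inf\{t:|Y_t|\vee|Y_{t-}|\ge R\}$.
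\end{itemize}

\section{Preliminaries on convex order, L\'evy generators and convex characteristics}\label{prel}

\subsection{Convex order and coupling-convexity}

Let ${\cal P}_1(\R^d)$ be the set of probability measures with a finite first moment. For $\mu,\mu'$ in this set, $\mu\cx\mu'$ means that $\int\varphi\,d\mu\le\int\varphi\,d\mu'$ for every Lipschitz convex $\varphi$, or equivalently for every convex $\varphi$. This relation is antisymmetric, since $g+C\jp\cdot$ is convex for $g\in C_c^\infty$ and $C$ large. Two laws on $\D$ with integrable one-time marginals are said to be ordered when all their finite-dimensional marginals are.

\begin{Remark}\rm
For laws of continuous paths under which $s\mapsto X_s$ is continuous in $L^1$, this is the order of \cite{J}, where the test functionals are the l.s.c.\ convex ones on $C([0,t],\R^d)$. Indeed, such a functional is a countable supremum of continuous affine ones, and each of these is the $L^1$ limit of its compositions with piecewise linear interpolation. One passes to the limit in finite maxima and then uses monotone convergence.
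\end{Remark}

Following \cite{J}, for three laws on $\R^d$ or on $\D$ we write ${\rm COC}(\mu_0,\mu_1,\mu_2,\alpha)$ if there is a pair $(U_1,U_2)$ with marginals $\mu_1,\mu_2$ such that $\mu_0\cx{\rm Law}(\alpha U_1+\ba U_2)$. A family of laws $(\mu^x)_{x\in\R^d}$ is \emph{convex} if $\mu^{\alpha x+\ba y}\cx\alpha\mu^x+\ba\mu^y$ for all $x,y,\alpha$. It is \emph{coupling-convex} if ${\rm COC}(\mu^{\alpha x+\ba y},\mu^x,\mu^y,\alpha)$ holds for all $x,y,\alpha$. We use the following consequence of Strassen's theorem.

\begin{Lemma}[{\cite[Lemma 1.4]{J}}]\label{coc}
Let $\mu_0,\mu_1,\mu_2\in{\cal P}_1(\R^\ell)$, $\alpha\in[0,1]$ and $x\ne y$ in $\R^d$. Then ${\rm COC}(\mu_0,\mu_1,\mu_2,\alpha)$ holds if and only if $\delta_{\alpha x+\ba y}\otimes\mu_0\cx\alpha\,\delta_x\otimes\mu_1+\ba\,\delta_y\otimes\mu_2$.
\end{Lemma}

\subsection{L\'evy generators and It\^o local martingales}

By a \emph{L\'evy generator} we mean an operator
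$$\A f(y)=\frac12\tr\big(a\nabla^2f(y)\big)+\int D_f(y,u)\,\nu(du),$$
where $a\in{\cal S}_+(d)$ and $\nu$ is a measure on $\R^d\setminus\{0\}$ with $\int\omega\,d\nu<\infty$. The formula makes sense when $f$ is Lipschitz and $C^2$ near $y$. The operator generates a L\'evy martingale $\xi$ started from $0$: for smooth $f$, the function $U(t,y)=\E[f(y+\xi_t)]$ is $C^{1,2}$, is smooth in $y$ and solves $\partial_tU=\A U$.

We write $\A\preceq\A'$ if $\A f\le\A'f$ for all smooth convex $f$. Without jumps, this means $a\le a'$. We also set
$$\|\A-\A'\|=\sup\{|\A f(0)-\A'f(0)|:f\in\C_1\mbox{ smooth}\},$$
so that $|\A f-\A'f|\le K\|\A-\A'\|$ everywhere for smooth $f\in\C_K$. Since $0\le D_f(0,\cdot)\le2\omega$ for $f\in\C_1$, and $\jp\cdot\in\C_1$,
\begin{equation}\label{norm}
\|\A\|\le\frac12\tr a+2\int\omega\,d\nu\le6\,\A\jp\cdot(0)\le6\|\A\|,\qquad\E[\omega(\xi_h)]\le3h\|\A\|.
\end{equation}

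An \emph{It\^o local martingale} is a c\`adl\`ag local martingale $Y$, with $Y_0$ integrable, whose continuous part has bracket $a_t\,dt$ and whose jump measure has compensator $\nu_t(du)\,dt$. Almost everywhere, $(a_t,\nu_t)$ defines a L\'evy generator, which we denote by $\A^Y_t$.

\subsection{Convex characteristics}

\begin{Definition}\label{defcv}
A family $(\A_x)_{x\in\R^d}$ of L\'evy generators, with characteristics $a(x)$ and $\nu(x,du)$, is convex if
\begin{description}
\item[(C1)] for each $\zeta\in\R^d$, the function $x\mapsto\sqrt{\zeta^*a(x)\zeta}$ is convex;
\item[(C2)] for each $n\ge1$ and $\zeta_1,\dots,\zeta_n\in\R^d$, the function
$$\R^d\times(0,\infty)^n\ni(x,c)\mapsto\int\max_{i\le n}(\zeta_i^*u-c_i)^+\,\nu(x,du)$$
is convex.
\end{description}
\end{Definition}

For example, let $\nu(x,\cdot)$ be the image of a fixed measure by $\theta\mapsto\gamma(x,\theta)$. Then (C2) holds if $\gamma$ is affine in $x$, and also if $\gamma(x,\theta)=s(x,\theta)u(\theta)$ with $s$ scalar, nonnegative and convex in $x$.

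For $\alpha\in(0,1)$, we call $(f_0,f_1,f_2)$ an \emph{$\alpha$-triple} if the three functions are Lipschitz and convex and
\begin{equation}\label{triple}
f_0(\alpha u+\ba v)\le\alpha f_1(u)+\ba f_2(v)\qquad\mbox{for all }u,v\in\R^d.
\end{equation}

\begin{Lemma}\label{contact}
Let $(\A_x)$ be convex and $z=\alpha x+\ba y$. If $(f_0,f_1,f_2)$ is an $\alpha$-triple of smooth functions and equality holds in \eqref{triple} at $(u,v)$, then
$$\A_zf_0(\alpha u+\ba v)\le\alpha\A_xf_1(u)+\ba\A_yf_2(v).$$
\end{Lemma}

\pf{Proof.} The three gradients agree at the contact points. After translating and subtracting the tangent affine functions, we may suppose that $u=v=0$, $f_j\ge0$ and $f_j(0)=0$.

The Hessians $H_j=\nabla^2f_j(0)$, seen as quadratic forms, satisfy \eqref{triple}. This remains true if $\eps I$ is added to $H_1$ and $H_2$, so for the second-order terms we may suppose these two matrices definite. Simultaneous diagonalization gives a basis $(\zeta_i)$ and numbers $c_i>0$ with $H_1=\sum\zeta_i\zeta_i^*$ and $H_2=\sum\zeta_i\zeta_i^*/c_i$. Given $w$, define $u,v$ by $\zeta_i^*u=\zeta_i^*w/(\alpha+\ba c_i)$ and $\zeta_i^*v=c_i\zeta_i^*u$. Then $w=\alpha u+\ba v$, and we obtain $H_0\le\sum\zeta_i\zeta_i^*/(\alpha+\ba c_i)$. With $s_i=\sqrt{\zeta_i^*a\zeta_i}$, condition (C1) and the Cauchy--Schwarz inequality give
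\begin{align*}
\tr(a(z)H_0)&\le\sum_i\frac{(\alpha s_i(x)+\ba s_i(y))^2}{\alpha+\ba c_i}\le\sum_i\Big(\alpha s_i(x)^2+\ba\frac{s_i(y)^2}{c_i}\Big)\\
&=\alpha\,\tr(a(x)H_1)+\ba\,\tr(a(y)H_2).
\end{align*}

For the jump terms, let $f_j^\star\ge0$ be the Legendre transforms. By \eqref{triple}, $\alpha f_1^\star+\ba f_2^\star\le f_0^\star$. Let now $(\zeta_i)_{i\ge1}$ be the gradients of $f_0$ along a dense sequence, so that $f_0(u)=\sup_i(\zeta_i^*u-f_0^\star(\zeta_i))$. Apply (C2) between $(x,c^1)$ and $(y,c^2)$, where $c_i^j=f_j^\star(\zeta_i)+\eps\in(0,\infty)$. As $(\zeta_i^*u-c_i^j)^+\le f_j(u)$, we get
$$\int\max_{i\le n}(\zeta_i^*u-f_0^\star(\zeta_i)-\eps)^+\nu(z,du)\le\alpha\int f_1(u)\,\nu(x,du)+\ba\int f_2(u)\,\nu(y,du).$$
The left-hand side increases to $\int f_0(u)\,\nu(z,du)$ as $n\uparrow\infty$ and $\eps\downarrow0$.\qed

The second assertion below is proved by a concavity maximum principle in the style of Korevaar \cite{Kor}. When $\nu=0$ it amounts to Gu\'eant's theorem \cite{G}. The third assertion will replace a Lipschitz condition on the coefficients. Its constant depends on $z$ but not on $x$, and this is why no growth condition will be needed.

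\begin{Proposition}\label{frozen}
Let $(\A_x)$ be convex, let $\xi^x$ be the L\'evy martingale generated by $\A_x$, and for fixed $h>0$ put $Qf(x)=\E[f(x+\xi^x_h)]$.
\begin{description}
\item[(1)] The map $x\mapsto\A_x$ is locally Lipschitz for $\|\cdot\|$.
\item[(2)] For every $\alpha$-triple, $\E[f_0(\xi_h^{\alpha x+\ba y})]\le\alpha\E[f_1(\xi^x_h)]+\ba\E[f_2(\xi^y_h)]$. In particular, $Qf$ is convex when $f$ is Lipschitz and convex.
\item[(3)] Let $\lambda,\eps>0$ and $\rho(u)=\sqrt{\eps^2+|u|^2}$. Let $f$ be Lipschitz and convex, with $f\ic\lambda\rho$ finite. If $\Gamma\ge\sup_{|y-z|\le1}\|\A_y\|$, then
$$Q(f\ic\lambda\rho)(z)\le Qf(x)+\lambda(1+6\Gamma h)\rho(z-x)\qquad\mbox{for all }x\in\R^d.$$
\end{description}
\end{Proposition}

\pf{Proof.} {\bf(1)} For smooth $f\in\C_1$, Lemma \ref{contact} applied to $(f,f,f)$ at $(0,0)$ shows that $x\mapsto\A_xf(0)$ is convex. By \eqref{norm}, all these functions lie between $0$ and the finite convex function $x\mapsto6\A_x\jp\cdot(0)$. They are therefore equi-Lipschitz on bounded sets.

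{\bf(2)} Mollification preserves \eqref{triple}, so we may suppose the $f_j$ smooth. Add $\eps\jp\cdot$ to $f_1$ and $f_2$. Put $(x_0,x_1,x_2)=(\alpha x+\ba y,x,y)$, $U_j(t,u)=\E[f_j(u+\xi_t^{x_j})]$ and
$$\Phi(t,u,v)=U_0(t,\alpha u+\ba v)-\alpha U_1(t,u)-\ba U_2(t,v)-\eps t.$$
For $t\le h$ the differences $U_j-f_j$ are bounded, so $\Phi\le C-\eps(\alpha|u|+\ba|v|)$. Hence $\Phi$ attains its maximum over $[0,h]\times\R^{2d}$ at some $(t,u,v)$. After subtraction of a constant from $U_0$, the functions $U_j(t,\cdot)$ satisfy the hypotheses of Lemma \ref{contact} at $(u,v)$. Thus $\partial_t\Phi(t,u,v)\le-\eps$, which forces $t=0$. Therefore $\Phi(h,0,0)\le0$, and we let $\eps\to0$. For the convexity of $Qf$, take $f_j=f(x_j+\cdot)$.

{\bf(3)} The case $x=z$ follows from $f\ic\lambda\rho\le f+\lambda\rho(0)$. Otherwise put $e=z-x$, $y=z+e/|e|$ and $\delta=|e|/(1+|e|)$. Then $z=(1-\delta)x+\delta y$, and
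$$f_0(u)=(f\ic\lambda\rho)(z+u),\qquad f_1(u)=\frac{f(x+(1-\delta)u)}{1-\delta},\qquad f_2(v)=\frac{\lambda\rho(e+\delta v)}\delta$$
form a $(1-\delta)$-triple. By (2),
$$Q(f\ic\lambda\rho)(z)\le\E[f(x+(1-\delta)\xi^x_h)]+\lambda\E[\rho(e+\delta\xi^y_h)].$$
The first expectation is at most $\delta f(x)+(1-\delta)Qf(x)\le Qf(x)$. Since $\delta\le\rho(e)$, we have
$$D_\rho(e,\delta v)\le\min\Big(2\delta|v|,\frac{\delta^2|v|^2}{2\rho(e)}\Big)\le2\rho(e)\omega(v).$$
By \eqref{norm}, the second expectation is therefore at most $(1+6\Gamma h)\rho(e)$.\qed

\section{Main results}\label{results}

In this paper, a \emph{Markov semigroup} is a family of Borel kernels $x\mapsto P^x_t\in{\cal P}_1(\R^d)$, $t\ge0$, which satisfies the Chapman--Kolmogorov equation and is such that $P^x_t\to P^x_0=\delta_x$ weakly as $t\downarrow0$, for each $x$. We call it \emph{c\`adl\`ag} if, for each $x$, the associated Markov process started from $x$ has a c\`adl\`ag version. The law of this version on $\D$ is then denoted by $P^x$.

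Given $\beta\in\R^d$, $b\in\R^{d\times d}$ and a convex family $(\A_x)$, we put
\begin{equation}\label{L}
Lf(x)=(\beta+bx)\cdot\nabla f(x)+\A_xf(x).
\end{equation}
By Proposition \ref{frozen} (1), $\|\A_x\|$ is locally bounded and $Lf$ is continuous for $f\in C_c^\infty$.

\begin{Definition}
Let $X$ be the canonical process on $\D$. A law on $\D$ under which $X_0$ is integrable is a solution for $L$ if $f(X_t)-\int_0^tLf(X_s)ds$ is a local martingale for every bounded smooth $f$. The solution is proper if
$$M_t=X_t-\int_0^t(\beta+bX_s)\,ds$$
is a true martingale.
\end{Definition}

By \cite[Theorem II.2.42]{JS}, a law is a solution exactly when $M$ is an It\^o local martingale with $\A^M_t=\A_{X_t}$.

\begin{Theorem}\label{main}
For any Markov semigroup $(P^x_t)$, the following properties are equivalent.
\begin{description}
\item[$(i)$] The semigroup is c\`adl\`ag, and there is an operator $L$ of the form \eqref{L}, satisfying {\rm(C1)} and {\rm(C2)}, such that each $P^x$ is a proper solution for $L$.
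\item[$(ii)$] The semigroup is c\`adl\`ag and $x\mapsto P^x$ is coupling-convex.
\item[$(iii)$] The semigroup is c\`adl\`ag and $x\mapsto P^x$ is convex.
\item[$(iv)$] For each $t\ge0$, $x\mapsto P^x_t$ is coupling-convex.
\item[$(v)$] For each $t\ge0$, $x\mapsto\delta_x\otimes P^x_t$ is convex.
\end{description}
The operator $L$ in $(i)$ is determined by the semigroup. Conversely, let $L$ be of the form \eqref{L}, satisfy {\rm(C1)} and {\rm(C2)}, and have a proper solution from each starting position. Then $L$ has exactly one solution from each starting position, and these solutions are the laws $P^x$ of a Markov semigroup with the above properties.
\end{Theorem}

For continuous paths the statement takes the following form.

\begin{Corollary}\label{cont}
Let $(P^x)_{x\in\R^d}$ be a time-homogeneous Markov family of laws on $C(\R_+,\R^d)$ with integrable one-time marginals. Properties $(ii)$--$(v)$ hold if and only if there are $\beta$, $b$ and a map $a$ satisfying {\rm(C1)} such that each $P^x$ is the law of a solution of
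$$X_t=x+\int_0^t(\beta+bX_s)\,ds+\int_0^ta^{1/2}(X_s)\,dW_s$$
in which the stochastic integral is a true martingale. In that case $a^{1/2}$ is locally Lipschitz, so that the solution is strong and pathwise unique.

If in addition the $P^x$ solve the driftless martingale problem for a Borel diffusion matrix $\hat a$, then $\beta=0$, $b=0$, and $\hat a(X_t)=a(X_t)$ holds $dt\otimes P^x$-a.e.\ for each $x$. In particular $\hat a=a$ at every continuity point of $\hat a$.
\end{Corollary}

Under (A1) and (A2) the solutions of the martingale problem form a Markov family of true martingales. Corollary \ref{cont} then gives back the equivalence between (C1) and the four convexity properties of the diffusion in \cite[Theorem 2.10]{J}. The two other assertions of that theorem concern only the matrix $a$ and the Euler scheme.

The next result says when properness is automatic, and shows that it cannot be dropped from Theorem \ref{main}. Its last part is a direct application of Kotani's test \cite{Kotani}.

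\begin{Proposition}\label{growth}
Let $L$ be of the form \eqref{L} and satisfy {\rm(C1)} and {\rm(C2)}.
\begin{description}
\item[(1)] If $\tr a(x)+\int|u|^2\nu(x,du)$ is locally bounded and is $o(|x|^2\log|x|)$ as $|x|\to\infty$, then $L$ has a proper solution from each starting position.
\item[(2)] For $d\ge2$, assertion {\rm(1)} becomes false if $o$ is replaced by $O$, even without drift and jumps.
\item[(3)] For $d=1$, without drift and jumps, $L$ has a proper solution from each starting position if and only if $\int_R^\infty x\,dx/a(x)=\int_R^\infty x\,dx/a(-x)=\infty$ for all $R>0$, where $1/0=\infty$.
\end{description}
\end{Proposition}

Outside these cases we do not give a test for properness in terms of the coefficients. In the presence of jumps, we make no claim about uniqueness from a point which has no proper solution.

The sufficiency in Theorem \ref{main} comes from a comparison theorem.

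\begin{Theorem}\label{comp}
Let $(\A_{t,x})_{t\ge0,x\in\R^d}$ be L\'evy generators, continuous in $(t,x)$ for $\|\cdot\|$, such that $(\A_{t,x})_x$ is convex for each $t$. Let $Z$ and $X$ be It\^o local martingales, possibly on different spaces, such that $Z_0\cx X_0$ and, almost everywhere,
$$\A^Z_t\preceq\A_{t,Z_t}\qquad\mbox{and}\qquad\A_{t,X_t}\preceq\A^X_t.$$
If $X$ is a martingale, then $Z$ is a martingale and ${\rm Law}(Z)\cx{\rm Law}(X)$.
\end{Theorem}

When $\A_{t,x}$ does not depend on $t$, continuity holds by Proposition \ref{frozen} (1). Thus Theorem \ref{comp} contains \cite[Theorem 2.12]{J}, where $Z$ and $X$ are diffusions which both satisfy (A1) and (A2).

\section{Proofs of the main results}\label{proofs}

We first prove Theorem \ref{comp}. Fix $T>0$. For $n\ge1$ let $h=T/n$ and $t_k=kh$, and let $Q_k$ be the operator of Proposition \ref{frozen} for the family $(\A_{t_k,x})_x$.

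\begin{Lemma}\label{consist}
Let $Y$ be an It\^o local martingale and $\tau$ its exit time at some level $R$. Suppose that $Y_{\cdot\wedge\tau}$ is a martingale on $[0,T]$, and put
$$e_k=\one_{\{\tau>t_k\}}\int_{t_k}^{t_{k+1}}\big\|\one_{\{s<\tau\}}\A_{s,Y_s}-\A_{t_k,Y_{t_k}}\big\|\,ds.$$
Then $\sum_{k<n}\E[e_k]\to0$ as $n\to\infty$. If $\A_{t,Y_t}\preceq\A^Y_t$ a.e., then for each $f\in\C_K$, a.s.\ on $\{\tau>t_k\}$,
$$Q_kf(Y_{t_k})\le\E[f(Y_{t_{k+1}\wedge\tau})+Ke_k\,|\,{\cal F}_{t_k}].$$
If $\A^Y_t\preceq\A_{t,Y_t}$ a.e., the reverse inequality holds with $-Ke_k$ in place of $Ke_k$.
\end{Lemma}

\pf{Proof.} Write $\sum_ke_k$ as an integral over $s\in[0,T]$. The integrand is bounded by a constant, and it tends to $0$ at each continuity time $s\ne\tau$ of $Y$. The first claim follows by dominated convergence.

For the others we may suppose $f$ smooth. Work on $\{\tau>t_k\}$ and conditionally on ${\cal F}_{t_k}$. Let $\A=\A_{t_k,Y_{t_k}}$, and let $U(s,\cdot)$ be the image of $f$ by the semigroup of $\A$ at time $t_{k+1}-s$. Then $U(s,\cdot)\in\C_K$, $\partial_sU=-\A U$ and $U(t_k,Y_{t_k})=Q_kf(Y_{t_k})$. It\^o's formula gives
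$$\E[f(Y_{t_{k+1}\wedge\tau})|{\cal F}_{t_k}]-Q_kf(Y_{t_k})=\E\bigg[\int_{t_k}^{t_{k+1}}\big(\one_{\{s<\tau\}}\A^Y_s-\A\big)U(s,\cdot)(Y_{s\wedge\tau})\,ds\,\bigg|\,{\cal F}_{t_k}\bigg].$$
Here the localization can be removed because $U(s,Y_{s\wedge\tau})$ is of class (D), $\A U$ is bounded and $\A^Y_sU\ge0$. As $U(s,\cdot)$ is convex, replacing $\A^Y_s$ by $\A_{s,Y_s}$ yields an inequality in the required direction. The resulting integral is bounded in absolute value by $Ke_k$.\qed

\pf{Proof of Theorem \ref{comp}.} Let $\varphi$ be convex and $\lambda$-Lipschitz, with $\lambda>0$, and let $\sigma$ be the exit time of $Z$ at level $R$. Steps 1 to 3 prove that
\begin{equation}\label{stopped}
\E[\varphi(Z_{T\wedge\sigma})]\le\E[\varphi(X_T)].
\end{equation}
Fix $\eps,\eta\in(0,1)$ and set
$$\Gamma=\sup_{t\le T,\,|x|\le R+1}\|\A_{t,x}\|,\qquad\Lambda=\lambda e^{6\Gamma T},\qquad K=\max(\Lambda/\eps,1/\eta).$$

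\pf{Step 1: the scheme.} For a convex $\Lambda$-Lipschitz function $f$ and $p\in\R^d$, let
$$f^p(y)=\inf_u\Big\{f(y-u)+p\cdot u+\frac{|u|^2}{2\eta}\Big\}=f^0(y+\eta p)-\frac\eta2|p|^2.$$
Since $f^0$ is the Moreau envelope of $f$, we have $f^p\in\C_K$. If $p'$ is a subgradient of $f$ at $y$, then
\begin{equation}\label{fp}
f(y)-\frac\eta2|p-p'|^2\le f^p(y)\le f(y).
\end{equation}
Put $S_kf=\sup_{|p|\le\Lambda}Q_kf^p$. By continuity in $p$, the supremum may be taken over a countable set. The function $S_kf$ is convex by Proposition \ref{frozen} (2). By \eqref{fp} and Jensen's inequality, $f\le S_kf\le Q_kf$. Define
$$w_n=\varphi,\qquad w_k=(S_kw_{k+1})\ic\Lambda|\cdot|\quad(0\le k<n).$$
Thus $w_k$ is the largest $\Lambda$-Lipschitz minorant of $S_kw_{k+1}$. By backward induction it is finite, convex and $\Lambda$-Lipschitz, and $\varphi\le w_{k+1}\le w_k\le S_kw_{k+1}$. Moreover $Q_kf^p(0)\le f^p(0)+K\Gamma h\le f(0)+K\Gamma h$, so that
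\begin{equation}\label{wbound}
w_k(x)\le K_0+\Lambda|x|,\qquad\mbox{where }K_0=|\varphi(0)|+K\Gamma T\mbox{ does not depend on }n.
\end{equation}

\pf{Step 2: the scheme along $X$.} Let $\tau$ be the exit time of $X$ at level $R'$. Apply Lemma \ref{consist} to the functions $w_{k+1}^p\le w_{k+1}$ and take the supremum over $p$. On $\{\tau>t_k\}$ this gives
$$w_k(X_{t_k})\le\E[w_{k+1}(X_{t_{k+1}\wedge\tau})+Ke_k\,|\,{\cal F}_{t_k}].$$
Let $\kappa$ be the number of $k<n$ such that $t_k<\tau$. Summing over $k$, we obtain $\E[w_0(X_0)]\le\E[w_\kappa(X_{T\wedge\tau})]+K\sum_k\E[e_k]$. On $\{\tau>T\}$ we have $w_\kappa=\varphi$. On $\{\tau\le T\}$ we use \eqref{wbound} and the inequality $|X_\tau|\le\E[|X_T|\,|\,{\cal F}_\tau]$, which holds because $X$ is a true martingale. Hence
$$\limsup_n\E[w_0(X_0)]\le\E[\varphi(X_T)\one_{\{\tau>T\}}]+\E[(K_0+\Lambda|X_T|)\one_{\{\tau\le T\}}].$$
The scheme does not depend on $R'$. Letting $R'\to\infty$, we conclude that
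\begin{equation}\label{lower}
\limsup_n\E[w_0(X_0)]\le\E[\varphi(X_T)].
\end{equation}

\pf{Step 3: the regularized scheme along $Z$.} Let $\rho(u)=\sqrt{\eps^2+|u|^2}$, $\lambda_k=\lambda(1+6\Gamma h)^{n-k}\in[\lambda,\Lambda]$ and $v_k=w_k\ic\lambda_k\rho$. As $\varphi$ is $\lambda$-Lipschitz and $\varphi\le w_k$, we have
\begin{equation}\label{vw}
\varphi\le v_k\le w_k+\Lambda\eps.
\end{equation}
The function $v_k$ is convex, and it is an infimum of $\Lambda$-Lipschitz functions with Hessian at most $(\Lambda/\eps)I$. It is therefore $\Lambda$-Lipschitz with a $(\Lambda/\eps)$-Lipschitz gradient. Since $\Lambda|\cdot|\ic\lambda_k\rho=\lambda_k\rho$, the truncation of slopes has no effect on $v_k$:
$$v_k=(S_kw_{k+1})\ic\lambda_k\rho\qquad(k<n).$$

Let $|z|\le R$ and $|p|\le\Lambda$. Inf-convolutions commute, so $v_{k+1}^p=w_{k+1}^p\ic\lambda_{k+1}\rho$. Proposition \ref{frozen} (3) gives
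$$Q_kv_{k+1}^p(z)\le\inf_x\big\{Q_kw_{k+1}^p(x)+\lambda_k\rho(z-x)\big\}\le v_k(z).$$
Choose $p=\nabla v_{k+1}(z)$. Then $|\nabla v_{k+1}(z+u)-p|^2\le4\Lambda^2\eps^{-2}\omega(u)$, so \eqref{fp} and \eqref{norm} yield
\begin{equation}\label{super}
Q_kv_{k+1}(z)\le v_k(z)+6\Gamma\Lambda^2\eps^{-2}\eta h\qquad\mbox{for }|z|\le R.
\end{equation}

By \eqref{norm} and the assumption on $\A^Z$, the sum $J=\sum_{0<s\le T\wedge\sigma}\omega(\Delta Z_s)$ has expectation at most $3\Gamma T$. As $\sup_{t\le T}|Z_{t\wedge\sigma}|\le|Z_0|+R+1+J$, the stopped process is a martingale on $[0,T]$. We apply Lemma \ref{consist} to $Z$ and $v_{k+1}$, use \eqref{super}, and sum as in Step 2. With \eqref{vw}, this gives, as $n\to\infty$,
$$\E[\varphi(Z_{T\wedge\sigma})]\le\E[w_0(Z_0)]+\Lambda\eps+6\Gamma\Lambda^2\eps^{-2}\eta T+o(1).$$
Since $w_0$ is convex, $\E[w_0(Z_0)]\le\E[w_0(X_0)]$. We let $n\to\infty$ using \eqref{lower}, then $\eta\to0$, then $\eps\to0$. This proves \eqref{stopped}.

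\pf{Step 4: conclusion.} Taking $\varphi=(|\cdot|-c)^+$ in \eqref{stopped} and letting $c\to\infty$ shows that the variables $Z_{T\wedge\sigma}$, $R>0$, are uniformly integrable. As $T$ is arbitrary, $Z$ is a martingale. Letting $R\to\infty$ in \eqref{stopped} gives $Z_T\cx X_T$.

Suppose now that $(Z_{s_0},\dots,Z_{s_j})\cx(X_{s_0},\dots,X_{s_j})$, where $0=s_0<\dots<s_j$. Consider the martingales $t\mapsto(Z_{s_0},\dots,Z_{s_j},Z_{s_j+t})$ and $t\mapsto(X_{s_0},\dots,X_{s_j},X_{s_j+t})$. They satisfy the hypotheses of the theorem in dimension $(j+2)d$, the generator at time $t$ and position $(\theta,x)$ being $\A_{s_j+t,x}$ acting on the last $d$ coordinates. The one-time comparison just proved extends the ordering to any further time $s_{j+1}>s_j$. We conclude by induction.\qed

The next proposition is the implication $(v)\Rightarrow(i)$ of Theorem \ref{main}.

\begin{Proposition}\label{nec}
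A Markov semigroup such that $x\mapsto\delta_x\otimes P^x_t$ is convex for each $t$ has property $(i)$.
\end{Proposition}

\pf{Proof.} Let $X$ be the coordinate process on $(\R^d)^{\R_+}$, with natural filtration $({\cal F}_t)$, and let $\E^x$ denote expectation for the Markov process started from $x$. By the Markov property and dominated convergence, $t\mapsto X_t$ is right-continuous in probability. A right-continuous map into a metric space has at most countably many discontinuities. Hence, for each $x$, the process is continuous in probability outside a countable set of times.

\pf{Step 1: the mean is an affine flow.} Testing the hypothesis with linear functions shows that $m_t(x)=\E^x[X_t]$ is affine, say $m_t(x)=G_tx+c_t$. The Markov property gives $m_{t+s}=m_t\circ m_s$. The spaces $N_t=\ker G_t^*$ increase with $t$, and
$$N_t=\ker(G_{t/d}^*)^d=\ker(G_{t/d}^*)^{2d}=N_{2t}.$$
They are therefore equal to the same space $N$ for all $t>0$.

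Let $\zeta\in N$. For $s<t$, the variable $\E^x[\zeta^*X_t|{\cal F}_s]=\zeta^*c_{t-s}$ is deterministic, and so equals its mean $\zeta^*c_t$. If $t>0$ is a continuity time, $X_t$ is a.s.\ equal to an ${\cal F}_{t-}$-measurable variable, and letting $s\uparrow t$ gives $\zeta^*X_t=\zeta^*c_t$ a.s. Let $t\downarrow0$ along continuity times common to the starting positions $0$ and $\zeta$. We obtain $0=\lim\zeta^*c_t=|\zeta|^2$. Thus each $m_t$ is invertible.

With $m_{-t}=m_t^{-1}$, the map $t\mapsto m_t$ is a homomorphism from $\R$ to the affine group. It is Borel, because $t\mapsto\E^x[g(X_t)]$ is right-continuous for bounded continuous $g$. It is therefore continuous, and so it is the flow of a vector field $\beta+bx$. The process $Y_t=m_{-t}(X_t)$ is a martingale which is right-continuous in probability, so it has a c\`adl\`ag version. The same then holds for $X$, and from now on we work under the laws $P^x$ on $\D$.

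Let $\mu^x_t$ be the law of $X_t-m_t(x)$ under $P^x$, which is centred. For any Lipschitz convex $\psi$ on $\R^\ell\times\R^d$,
\begin{equation}\label{joint}
(\theta,x)\mapsto\int\psi(\theta,u)\,\mu^x_t(du)\quad\mbox{is convex.}
\end{equation}
This is clear along a segment on which $x$ is constant. Along any other segment we have $\theta=\vartheta(x)$ for some affine map $\vartheta$, and we apply the hypothesis to $(x,w)\mapsto\psi(\vartheta(x),w-m_t(x))$.

\pf{Step 2: compactness.} We claim that if $t_n\downarrow0$ and $(x_n)$ is bounded, the measures
\begin{equation}\label{tight}
t_n^{-1}\omega(u)\,\mu^{x_n}_{t_n}(du)
\end{equation}
have bounded masses and are tight. Put $\Psi_n(y)=t_n^{-1}\int g_n\,d\mu^y_{t_n}$. It is enough to show that
\begin{itemize}
\item[(a)] $\Psi_n(x_n)$ is bounded when $g_n=\jp\cdot-1$;
\item[(b)] $\Psi_n(x_n)\to0$ when $g_n=(|\cdot|-R_n)^+$, for any $R_n\to\infty$.
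\end{itemize}
In proving this we may pass to subsequences. By \eqref{joint}, $\Psi_n$ is convex, so there is a unit vector $\mathbf e_n$ such that $\Psi_n(y)\ge\Psi_n(x_n)$ whenever $\mathbf e_n\cdot(y-x_n)\ge0$. We may suppose that $x_n\to x$ and $\mathbf e_n\to\mathbf e$. Let $B$ be the unit ball centred at $\bar x=x+2\mathbf e$. For large $n$ we have $\inf_B\Psi_n\ge\Psi_n(x_n)$.

By right-continuity there is $s_0\in(0,1]$ such that $P^{\bar x}(X_s\in B)\ge1/2$ for all $s\le s_0$. Choose $r$ such that $|m_{-s}(y)|\le r$ for $y\in B$ and $s\in[0,1]$, and put $\gamma=e^{|b|}$. For large $n$ there is a nonnegative Lipschitz convex function $F_n$, differentiable on $\{|y|\le r\}$, such that
\begin{equation}\label{Fn}
D_{F_n}(y,e^{-sb}u)\ge g_n(u)\qquad\mbox{for }|y|\le r,\ s\in[0,1],\ u\in\R^d.
\end{equation}
In case (a), take $F_n=C\jp\cdot$ with $C$ large and independent of $n$. This works because $|e^{-sb}u|\ge|u|/\gamma$ and $D_{\jp\cdot}(y,v)\ge c_r\omega(v)$ for $|y|\le r$, with $c_r>0$. In case (b), take $F_n=(\gamma|\cdot|+\gamma r-R_n)^+$, which vanishes near $\{|y|\le r\}$ once $R_n>2\gamma r$.

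Given ${\cal F}_{kt_n}$, the increment $Y_{(k+1)t_n}-Y_{kt_n}$ has the law of $e^{-(k+1)t_nb}U$ with $U\sim\mu_{t_n}^{X_{kt_n}}$. The conditional increments of the submartingale $F_n(Y_{kt_n})$ are nonnegative. When $(k+1)t_n\le s_0$ and $X_{kt_n}\in B$, they are at least $t_n\Psi_n(x_n)$, by \eqref{Fn}. Summing, we obtain for large $n$
$$\E^{\bar x}[F_n(Y_1)]\ge\frac12\lfloor s_0/t_n\rfloor\,t_n\Psi_n(x_n)\ge\frac{s_0}4\Psi_n(x_n).$$
Since $Y_1$ is integrable, (a) and (b) follow.

\pf{Step 3: the characteristics.} Let ${\cal T}$ be the space of Lipschitz functions that are $C^2$ near $0$. For $f\in{\cal T}$ put
$$\B^t_xf=\frac1t\int(f(u)-f(0))\,\mu^x_t(du)=\frac1t\int D_f(0,u)\,\mu^x_t(du).$$
In polar coordinates, $D_f(0,u)/\omega(u)$ extends to a bounded continuous function on $[0,\infty)\times{\mathbb S}^{d-1}$, with value $\frac12\mathbf e^*\nabla^2f(0)\mathbf e$ at $(0,\mathbf e)$. By Step 2, the measures \eqref{tight} are relatively compact on this space. Let $\pi$ be the limit along a subsequence. Then, along this subsequence, $\B^{t_n}_{x_n}f\to\A f(0)$ for all $f\in{\cal T}$. Here $\A$ is the L\'evy generator with $a=\int_{\{0\}\times{\mathbb S}^{d-1}}\mathbf e\mathbf e^*d\pi$ and with $\nu=\pi/\omega$ on $\R^d\setminus\{0\}$.

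By diagonal extraction, fix $t_n\downarrow0$ such that $\B^{t_n}_xf$ converges for all $x\in{\mathbb Q}^d$ and $f\in{\cal T}$. For convex $f\in{\cal T}$, the functions $x\mapsto\B^{t_n}_xf$ are convex and converge on a dense set, hence locally uniformly. A L\'evy generator is determined by the values $\A f(0)$ for these $f$. So, when $x_n\to x$, all the limit points found above are equal to one generator $\A_x$, which depends only on $x$. Thus
\begin{equation}\label{conv}
\B^{t_n}_{x_n}f\to\A_xf(0)\qquad\mbox{whenever }x_n\to x\mbox{ and }f\in{\cal T}.
\end{equation}

Applying \eqref{joint} and \eqref{conv} to $\psi(c,u)=\max_i(\zeta_i^*u-c_i)^+$ gives (C2). Applying them to $\psi(c,u)=\sqrt{c^2+(\zeta^*u)^2}-c$ shows that, for each $\eps>0$, the function
$$(x,c)\mapsto\eps\,\A_x[\psi(\eps c,\cdot)](0)=\frac{\zeta^*a(x)\zeta}{2c}+\int\eps\,\psi(\eps c,u)\,\nu(x,du)$$
is convex on $\R^d\times(0,\infty)$. The integrand is at most $\min(\eps|\zeta^*u|,(\zeta^*u)^2/(2c))$, so the integral tends to $0$ with $\eps$. Hence $\zeta^*a(x)\zeta/c$ is jointly convex in $(x,c)$. Therefore $2\sqrt{\zeta^*a(x)\zeta}=\inf_{c>0}(c+\zeta^*a(x)\zeta/c)$ is convex, which is (C1).

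\pf{Step 4: the martingale problem.} Define $L$ by \eqref{L}. For bounded smooth $f$, let
$$L_nf(x)=\frac{\E^x[f(X_{t_n})]-f(x)}{t_n}=\B^{t_n}_x[f(m_{t_n}(x)+\cdot)]+\frac{f(m_{t_n}(x))-f(x)}{t_n}.$$
Let $x_n\to x$. The first two derivatives of $f(m_{t_n}(x_n)+\cdot)-f(x+\cdot)$ tend to $0$ uniformly. By the bound on the masses in Step 2 and by \eqref{conv}, $L_nf(x_n)\to Lf(x)$. Hence $Lf$ is continuous and $L_nf\to Lf$ locally uniformly.

By the Markov property, $N^n_k=f(X_{kt_n})-t_n\sum_{j<k}L_nf(X_{jt_n})$ is a martingale. Let $\tau$ be the exit time of $X$ at level $R$. For fixed $s$, the variables $N^n_{\lceil(s\wedge\tau)/t_n\rceil}$ are uniformly bounded and converge pathwise to
$$f(X_{s\wedge\tau})-\int_0^{s\wedge\tau}Lf(X_r)\,dr.$$
By optional stopping and dominated convergence, this process is a martingale. So $P^x$ is a solution for $L$. Finally, $dY_t=e^{-tb}dM_t$, and integration by parts gives
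\begin{equation}\label{YM}
Y_t=e^{-tb}M_t+\int_0^tbe^{-sb}M_s\,ds,\qquad M_t=e^{tb}Y_t-\int_0^tbe^{sb}Y_s\,ds.
\end{equation}
Thus $M$ is a martingale if and only if $Y$ is, and $P^x$ is proper by Step 1.\qed

\pf{Proof of Theorem \ref{main}.} Passing to marginals gives $(ii)\Rightarrow(iv)$ and $(iii)\Rightarrow(v)$. Lemma \ref{coc} gives $(iv)\Leftrightarrow(v)$, and Proposition \ref{nec} gives $(v)\Rightarrow(i)$. Under $(i)$, for $f\in C_c^\infty$ and $\tau$ the exit time at a level $R>|x|$, we have $Lf(x)=\lim_{t\downarrow0}t^{-1}(\E^x[f(X_{t\wedge\tau})]-f(x))$. So the semigroup determines $L$.

Let now $L$ satisfy (C1) and (C2) and have a proper solution $P^x$ from each $x$. It remains to prove uniqueness, convexity, the Markov property and coupling-convexity. They all follow from this statement:
\begin{quote}
$(*)$ If $P$ and $P'$ are solutions for $L$ with initial laws $\mu\cx\mu'$ and $P'$ is proper, then $P$ is proper and $P\cx P'$.
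\end{quote}

\pf{Proof of $(*)$.} Let $m_t$ be the flow of $\beta+bx$. Under any solution, $Y_t=m_{-t}(X_t)$ is an It\^o local martingale with $\A^Y_t=\tilde\A_{t,Y_t}$, where
$$\tilde\A_{t,y}f(0)=\A_{m_t(y)}[f(e^{-tb}\,\cdot)](0).$$
For each $t$ this family is convex, as one sees by replacing $\zeta$ by $e^{-tb^*}\zeta$ in Definition \ref{defcv}. For $f\in\C_1$ and matrices $G,G'$ in a bounded set, we have $|D_f(0,Gu)-D_f(0,G'u)|\le C|G-G'|\,\omega(u)$, and a similar bound holds for the Hessian terms. With Proposition \ref{frozen} (1), this shows that $\tilde\A_{t,y}$ is continuous in $(t,y)$. By \eqref{YM}, a solution is proper exactly when $Y$ is a martingale. We apply Theorem \ref{comp} to $Y$ under $P$ and $Y$ under $P'$. Since $X_t$ is an affine function of $Y_t$, this proves $(*)$.

\pf{Uniqueness and convexity.} Any solution $P$ from $x$ is proper by $(*)$. Applying $(*)$ in both directions gives $P=P^x$. The mixture $\alpha P^x+\ba P^y$ is a proper solution whose initial law dominates $\delta_{\alpha x+\ba y}$. So $(*)$ shows that $x\mapsto P^x$ is convex.

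\pf{Markov property.} For $g\in C_c^\infty$, the map $x\mapsto\E^x[g(X_{s_1},\dots,X_{s_j})]$ is a difference of finite convex functions. Hence $x\mapsto P^x$ is Borel. Let $A\in{\cal F}_s$ with $P^x(A)>0$. The law of $X_{s+\cdot}$ under $P^x(\cdot|A)$ is a proper solution, with some initial law $\mu$. The mixture $\int P^y\mu(dy)$ is a solution too, since the local martingales in the definition are bounded on finite time intervals once stopped at an exit time. By $(*)$ the two laws coincide. This is the Markov property. The marginals of $P^x$ are integrable by \eqref{YM}, so they form a Markov semigroup.

\pf{Coupling-convexity.} We may suppose $x\ne y$. The set $\Pi$ of couplings of $P^x$ and $P^y$ on $\D\times\D$ is weakly compact. For a finite set $I$ of times, let $\Pi_I$ be the set of couplings under which $(\alpha X_s+\ba X'_s)_{s\in I}$ dominates the $I$-marginal of $P^{\alpha x+\ba y}$. Convexity at the times $\{0\}\cup I$ and Lemma \ref{coc} provide a suitable coupling of the $I$-marginals. It extends to the paths by taking conditional laws, so $\Pi_I$ is not empty.

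The jump compensators are absolutely continuous in time, so $P^x$ and $P^y$ have no fixed times of discontinuity. The evaluations at times in $I$ are thus a.s.\ continuous under every element of $\Pi$. They are uniformly integrable over $\Pi$ because the marginals are fixed. Hence $\Pi_I$ is closed. As $\Pi_{I\cup I'}\subset\Pi_I\cap\Pi_{I'}$, compactness gives a coupling which belongs to every $\Pi_I$. This is ${\rm COC}(P^{\alpha x+\ba y},P^x,P^y,\alpha)$.\qed

\pf{Proof of Corollary \ref{cont}.} Suppose that $(i)$ holds and that the paths are continuous. For $g\in C_c^\infty(\R^d\setminus\{0\})$, the continuous function $y\mapsto\int g(u)\,\nu(y,du)$ vanishes at $X_t$ for a.e.\ $t$, $P^x$-a.s. Letting $t\downarrow0$ gives $\nu(x,\cdot)=0$. The equivalence is then Theorem \ref{main}, combined with the usual correspondence between martingale problems and weak solutions.

Goffin and Hoffman \cite{GH} proved that the distance between $A,A'\in{\cal S}_+(d)$ is controlled by the Hausdorff distance between the images of the unit ball under $A$ and $A'$. That is,
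$$|A-A'|\le k_d\sup_{|\zeta|=1}\big||A\zeta|-|A'\zeta|\big|$$
for a constant $k_d$ depending only on $d$. Under (C1), the functions $x\mapsto|a^{1/2}(x)\zeta|$, $|\zeta|=1$, are convex and bounded by the continuous function $\sqrt{\tr a}$. They are therefore locally equi-Lipschitz, and $a^{1/2}$ is locally Lipschitz.

For the last assertions, identify the finite variation part and the bracket of $X$ in the two descriptions. This gives $\beta+bX_t=0$ and $\hat a(X_t)=a(X_t)$ almost everywhere, and we let $t\downarrow0$.\qed

\pf{Proof of Proposition \ref{growth}.} {\bf(1)} Choose a continuous function $\chi:\R^d\to(0,1]$ such that $\chi(x)(|\beta+bx|+\|\A_x\|)$ is bounded. The operator $\chi L$ has bounded continuous characteristics, with large jumps controlled uniformly by \eqref{norm}. Its martingale problem therefore has a solution from $x$ \cite[Section IX.2d]{JS}. Changing time by the inverse of $\int_0^\cdot\chi(X_s)ds$ gives a solution for $L$ up to the limit of its exit times $\tau_R$.

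Fix $T>0$ and put $V(t,y)=\jp y^{p(t)}$, where $p(t)=2-t/(2T)\in[3/2,2]$ for $t\le T$. By concavity of $s\mapsto s^{p/2}$, we have $D_{V(t,\cdot)}(y,u)\le V(t,y)|u|^2/\jp y^2$. Hence
$$(\partial_t+L)V\le V\bigg(-\frac{\log\jp y}{2T}+C+\frac{\tr a(y)+\int|u|^2\nu(y,du)}{\jp y^2}\bigg)\le C_TV.$$
By It\^o's formula, $\E[\jp{X_{S\wedge\tau_R}}^{3/2}]\le e^{C_TT}\jp x^2$ for every $R$ and every stopping time $S\le T$. So the process does not explode, and the local martingale $m_{-t}(X_t)$ is of class (D) on $[0,T]$. By \eqref{YM}, the solution is proper.

{\bf(2)} Write $x'=(x_1,x_2)$. For $\eps>0$, let $s(r)=\eps(r\vee e)\sqrt{\log(r\vee e)}$ and
$$a(x)=s(|x'|)^2\,{\rm diag}(1,1,0,\dots,0).$$
The function $s$ is convex and nondecreasing, so (C1) holds, and $\tr a(x)=O(|x|^2\log|x|)$. Consider a solution from a point $x$ such that $y=\log|x'|>1$. The function $\log|\cdot|$ is harmonic in the punctured plane. Hence, until it hits $1$ at time $H$, the process $\log|X'_t|$ coincides with a Feller diffusion $d\bar Y=\eps\sqrt{\bar Y}\,dW$. For $t<2/\eps^2$ we have $\E[e^{\bar Y_t}]=e^{y\theta(t)}$, where $\theta(t)=(1-\eps^2t/2)^{-1}$. By the strong Markov property, $\E[e^{\bar Y_t}\one_{\{H\le t\}}]\le e^{\theta(t)}$. Therefore
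$$\E|X_t|\ge e^{y\theta(t)}-e^{\theta(t)}\longrightarrow\infty\qquad\mbox{as }t\uparrow2/\eps^2,$$
and $X$ is not a martingale.

{\bf(3)} The convex function $\sqrt a$ is locally Lipschitz, and a one-dimensional driftless diffusion does not explode. So there is a unique solution from each $x$. It is constant if $a(x)=0$. Otherwise it stays in the component $I$ of $\{a>0\}$ which contains $x$, where it is in natural scale with speed measure $2\,dy/a(y)$. By \cite{Kotani}, it is a martingale if and only if the integral of $|y|$ against the speed measure diverges at each infinite endpoint of $I$. Since $\{a=0\}$ is an interval, each of $\pm\infty$ is either an endpoint of such a component or has a neighbourhood on which $a=0$. The criterion follows.\qed

\begin{thebibliography}{99}
\bibitem{BLU} J. Backhoff, A. Ley and C. Unterberger. On propagation of (strong-)convexity by real martingale diffusions. arXiv:2612.05905, 2026.
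\bibitem{BR} J. Bergenthum and L. R\"uschendorf. Comparison of semimartingales and L\'evy processes. \emph{Ann. Probab.} 35, 228--254, 2007.
\bibitem{ETjump} E. Ekstr\"om and J. Tysk. Convexity preserving jump-diffusion models for option pricing. \emph{J. Math. Anal. Appl.} 330, 715--728, 2007.
\bibitem{ETbubble} E. Ekstr\"om and J. Tysk. Bubbles, convexity and the Black--Scholes equation. \emph{Ann. Appl. Probab.} 19, 1369--1384, 2009.
\bibitem{EKJS} N. El Karoui, M. Jeanblanc-Picqu\'e and S. E. Shreve. Robustness of the Black and Scholes formula. \emph{Math. Finance} 8, 93--126, 1998.
\bibitem{GH} J.-L. Goffin and A. J. Hoffman. On the relationship between the Hausdorff distance and matrix distances of ellipsoids. \emph{Linear Algebra Appl.} 52/53, 301--313, 1983.
\bibitem{G} O. Gu\'eant. Convex order beyond dimension one: projection tests, counterexamples and Gaussian mixtures. arXiv:2610.07404, 2026.
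\bibitem{Hajek} B. Hajek. Mean stochastic comparison of diffusions. \emph{Z. Wahrsch. Verw. Gebiete} 68, 315--329, 1985.
\bibitem{JS} J. Jacod and A. N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}, second edition. Springer, 2003.
\bibitem{J} B. Jourdain. Coupling-convexity of a diffusion with respect to its starting position. arXiv preprint, October 2026.
\bibitem{JP} B. Jourdain and G. Pag\`es. Convex ordering of solutions to one-dimensional SDEs. arXiv:2312.09779, 2023.
\bibitem{Kor} N. J. Korevaar. Convex solutions to nonlinear elliptic and parabolic boundary value problems. \emph{Indiana Univ. Math. J.} 32, 603--614, 1983.
\bibitem{Kotani} S. Kotani. On a condition that one-dimensional diffusion processes are martingales. \emph{S\'eminaire de Probabilit\'es XXXIX}, Lecture Notes in Math. 1874, 149--156. Springer, 2006.
\bibitem{LL} J.-M. Lasry and P.-L. Lions. A remark on regularization in Hilbert spaces. \emph{Israel J. Math.} 55, 257--266, 1986.
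\bibitem{LM} P.-L. Lions and M. Musiela. Convexity of solutions of parabolic equations. \emph{C. R. Math. Acad. Sci. Paris} 342, 915--921, 2006.
\bibitem{Pages} G. Pag\`es. Convex order for path-dependent derivatives: a dynamic programming approach. \emph{S\'eminaire de Probabilit\'es XLVIII}, Lecture Notes in Math. 2168, 33--96. Springer, 2016.
\end{thebibliography}
\end{document}
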